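\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\journal{}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Hg}{H_{\mathrm g}}
\newcommand{\Hc}{H_{\mathrm{crit}}}
\newcommand{\xg}{x_{\mathrm g}}
\newcommand{\tg}{t_{\mathrm g}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the global classification of oscillations in symmetric zero-divergence 3D piecewise-linear Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira recently classified the oscillatory dynamics of a symmetric zero-divergence family of piecewise-linear Filippov systems in \(\mathbb R^3\) with a visible--visible two-fold. A crossing cycle of simple period exists exactly when the focal-line inclination \(H\) lies in an explicit interval. The cycle is unique, symmetric, hyperbolic and stable, and it attracts almost every initial condition when sliding has no pseudo-equilibria. A short self-contained proof of all these statements is given. A closed formula for \(H\) in terms of the half-period settles existence. One derivative bound excludes both asymmetric cycles and the eigenvalue \(-1\) of the reduced map. A single energy, which does not increase across flights or sliding segments, gives the global result. The argument uses no invariant cone, asymptotic expansion, or subdivision of the parameter range.
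\end{abstract}
\end{frontmatter}

Piecewise-linear systems are classical models of self-excited oscillation \cite{andronov,diBernardo}. Their flights between switchings can be integrated explicitly, but the flight times are only given implicitly. For this reason, proving that a cycle is unique, or that it attracts distant trajectories, is usually much harder than finding it. Sliding motion \cite{Filippov} adds a further nonlinear stage to the return dynamics.

In the plane, these questions can be studied through differential properties of the half-return maps \cite{Carmona,XuYu}. In higher dimension, Lyapunov functions on the switching surface have been used to prove global stability of relay oscillations \cite{Goncalves}. For the three-dimensional family considered here, Ferreira, Freitas and Medrado \cite{FFM} obtained symmetric cycles of large amplitude. Ferreira \cite{Ferreira} then classified all crossing cycles of simple period (Theorem~1 there) and proved that the cycle attracts almost every trajectory (Theorems~2--4 and Proposition~15 there).

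This paper reproves both parts at full strength, without assuming any result of \cite{Ferreira}. Theorem~\ref{thm:main} is the classification. Theorem~\ref{thm:global}, Proposition~\ref{prop:null} and Theorem~\ref{thm:ae} are the global statements. Several ideas are taken from \cite{Ferreira}: the normal form, the reduced map and its half-period parametrization, the bound \(R<2\mu k\) of Lemma~\ref{lem:bounds}, the general shape of the energy and of its loss \(\Phi\), and the plan of the proof of Proposition~\ref{prop:null}. The formula for the derivative of the planar half-return map is known; see \cite{Carmona,XuYu}.

The simplification has three sources. First, the relation between \(H\) and the half-period reduces to the visibly monotone expression \eqref{eq:closed}, while the bound \(R<1\) excludes two-cycles and the eigenvalue \(-1\) in a few lines. These replace the amplitude, Schur and two-cycle estimates of \cite[Lemmas~9, 10, 12 and Proposition~8]{Ferreira}. Second, a different coupling constant in the energy, together with the inequality \(R\le k-E/k\), reduces dissipation to two short computations with first derivatives. This removes the curvature comparison of \cite[Lemma~14]{Ferreira} and the restriction to a cone. Third, the polynomial \(x+y+2\mu xy\) increases along sliding orbits wherever it is positive. This removes the parameter margins of \cite[Lemma~15]{Ferreira} and the separate energy assigned there to fold points.

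Section~\ref{sec:class} fixes the setting and states the classification. Section~\ref{sec:map} computes the reduced map. Sections~\ref{sec:cycles} and~\ref{sec:stability} prove the classification, and Section~\ref{sec:global} treats the global dynamics.

\section{Filippov setting and statement of the classification}\label{sec:class}

\subsection{Symmetry and normal form}

Let \(\Sigma=\{z=0\}\) and \(S(x,y,z)=(-y,-x,-z)\). The system \(Z=(X,Y)\) is given by an affine field \(X\) on \(z>0\) and by \(Y=S\circ X\circ S\) on \(z<0\). The field \(X\) has zero divergence and a pair of nonreal eigenvalues with positive real part. The tangency sets \(L_X=\{z=Xz=0\}\) and \(L_Y=S(L_X)\) are lines that meet in a single point, the \emph{two-fold}, and \(X^2z>0\) on \(L_X\). The invariant plane of the nonreal eigenvalues cuts \(\Sigma\) along a line through the two-fold, on which \(Xz\cdot Yz>0\) away from that point.

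Take the affine functions \(Yz,Xz,z\) as new coordinates \(x,y,z\). The involution keeps its form because \(Yz=-(Xz)\circ S\). The affine function \(Xy=X^2z\) is positive on the whole \(x\)-axis, so it does not involve \(x\). The \((y,z)\)-equations therefore decouple and carry the nonreal eigenvalues. After positive rescalings of time and of the coordinates, they read
\begin{equation}\label{eq:yz}
\dot y=2\mu y-(1+\mu^2)z+1,\qquad \dot z=y,\qquad \mu>0,
\end{equation}
and the real eigenvalue is \(-2\mu\). The invariant plane is the zero set of a linear function \(w\) with \(\dot w=-2\mu w\). This function involves \(x\), since \eqref{eq:yz} has no real eigenvalue, and may be written as
\begin{equation}\label{eq:w}
w=x-Hy+(\kappa+4\mu H)z .
\end{equation}
The hypothesis on the plane gives \(H>0\), and solving for \(\dot x\) gives
\begin{equation}\label{eq:x}
\dot x=-2\mu x-\kappa y-[H(9\mu^2+1)+2\mu\kappa]z+H .
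\end{equation}
Equations \eqref{eq:yz} and \eqref{eq:x} are the normal form of \cite{Ferreira}, whose canonical member is \(\kappa=0\). All statements below are made in these coordinates. They transfer to the original system by the affine change just described.

\subsection{Trajectories}

Points of \(\Sigma\) are written \((x,y)\). Since \(Xz=y\) and \(Yz=x\), the crossing region is \(xy>0\), the sliding region is \(\Sigma^{\rm s}=\{x>0>y\}\), and the escaping region is \(x<0<y\). The two-fold is the origin.

The conventions are those of \cite{Ferreira}. In \(\Sigma^{\rm s}\) a trajectory follows the Filippov field \(Z^{\rm s}=(xX-yY)/(x-y)\). It leaves a point of \(L_X\setminus\{0\}\) along \(X\) and a point of \(L_Y\setminus\{0\}\) along \(Y\), and it is stopped at the origin. No trajectory is started in the escaping region. A \emph{flight} is an arc of \(X\) or \(Y\) between consecutive points of \(\Sigma\). A \emph{noncrossing contact} is a sliding segment or a passage through \(L_X\cup L_Y\).

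A periodic orbit is \emph{crossing} if it meets \(\Sigma\), and does so only at crossing points. It has \emph{simple period} if there are exactly two such points. The hypothesis
\begin{equation}\tag{NS}\label{eq:NS}
Z^{\rm s}\text{ has no zero in }\Sigma^{\rm s}
\end{equation}
is needed only for trajectories that slide.

\subsection{The classification theorem}

Put \(k=e^{-\pi\mu}\), \(\zeta=1/(1+\mu^2)\) and \(\beta=2\mu\zeta\). For \(\pi<t<2\pi\), let
\begin{equation}\label{eq:x0y0}
y_0(t)=\zeta\left(\frac{\cos t-e^{-\mu t}}{\sin t}-\mu\right),\qquad
x_0(t)=\zeta\left(\mu-\frac{e^{\mu t}-\cos t}{\sin t}\right).
\end{equation}
The function \(y_0\) has a single zero \(\tg\), as shown in Section~\ref{sec:map}. On \((\pi,\tg)\), define \(p_0(t)=(x_0(t),y_0(t))\in\Sigma\) and
\[
\eta(t)=\frac{x_0y_0+\zeta}{x_0^2+y_0^2-x_0y_0-\beta(x_0-y_0)+\zeta}.
\]
Finally, set
\[
\Hg=e^{-2\mu\tg},\qquad
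\Hc=\frac1{2\cosh\pi\mu-1}=\frac{k}{1-k+k^2},\qquad
\mathcal I_\mu=(\Hg,\Hc).
\]
Let \(\Pi_X\) be the half-return map of \(X\) to \(\Sigma\), and let \(F=S\circ\Pi_X\) be the \emph{reduced map}.

\begin{theorem}\label{thm:main}
Let \(\mu>0\), \(H>0\) and \(\kappa\in\mathbb R\).
\begin{enumerate}
\item[(a)] The function \(\eta\) is a strictly decreasing bijection of \((\pi,\tg)\) onto \(\mathcal I_\mu\). Each \(p_0(t)\) is a crossing point, and it lies on a crossing periodic orbit of simple period exactly when \(H=\eta(t)\). That orbit is symmetric, its other crossing point is \(S(p_0(t))\), and its period is \(2t\). There are no other crossing periodic orbits of simple period. Thus there is exactly one, denoted by \(\gamma\), when \(H\in\mathcal I_\mu\), and there is none when \(H\notin\mathcal I_\mu\).
\item[(b)] If \(H=\eta(t)\), the nontrivial Floquet multipliers of \(\gamma\) are the squares of the eigenvalues of \(N=DF(p_0(t))\), and they lie in the open unit disk. In particular, \(\gamma\) is an isolated, hyperbolic and orbitally asymptotically stable periodic orbit.
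\end{enumerate}
\end{theorem}

\section{The reduced map and its derivative bounds}\label{sec:map}

Differentiation of \eqref{eq:x0y0} gives
\begin{equation}\label{eq:dots}
\dot y_0=\frac{e^{-\mu t}x_0}{\sin t},\qquad
\dot x_0=\frac{e^{\mu t}y_0}{\sin t}.
\end{equation}
On \((\pi,2\pi)\) one has \(\sin t<0\) and \(x_0>0\). Hence \(\dot y_0<0\), and \(y_0\) decreases from \(+\infty\) to \(-\infty\). For \(y\ge0\), let \(\tau(y)\in(\pi,\tg]\) be the solution of \(y_0(t)=y\), and define the analytic functions
\[
u(y)=x_0(\tau(y)),\qquad E(y)=e^{-2\mu\tau(y)} .
\]
Then \(E<k^2\) and \(E(0)=\Hg\). Write \(\xg=u(0)\).

\begin{lemma}\label{lem:flight}
For \(y\ge0\), the \(X\)-orbit of \((x,y)\in\Sigma\) enters \(z>0\) and first returns to \(\Sigma\), transversally, at time \(\tau(y)\). Moreover,
\begin{equation}\label{eq:F}
F(x,y)=\bigl(u(y),\;Hu(y)-E(y)(x-Hy)\bigr),
\end{equation}
and \(\xg=-e^{\mu\tg}\sin\tg\).
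\end{lemma}

\begin{proof}
By \eqref{eq:yz},
\[
z(t)=\int_0^te^{\mu s}\sin s\,ds+ye^{\mu t}\sin t
=e^{\mu t}\sin t\,\bigl(y-y_0(t)\bigr),
\]
where the last form is used on \((\pi,2\pi)\). The first form is positive on \((0,\pi]\). The second is positive on \((\pi,\tau)\) and vanishes at \(\tau\), where \(\dot z=-x_0(\tau)<0\) by \eqref{eq:dots}. The flight thus ends at a point \((x_1,-u)\). Since \(\dot w=-2\mu w\), equation \eqref{eq:w} gives \(x_1+Hu=E(x-Hy)\), which is \eqref{eq:F}. For \(y=0\), the first form gives \(\dot z=e^{\mu t}\sin t\), and hence the value of \(\xg\).
\end{proof}

All later estimates on flights come from the next lemma. Set
\[
\rho=Eu',\qquad R=uE',\qquad j=k-E/k>0 .
\]

\begin{lemma}\label{lem:bounds}
For \(y\ge0\), one has \(\rho=y/u\) and
\begin{equation}\label{eq:bounds}
u'\le\frac1k,\qquad 0\le\rho\le k-j,\qquad 0<R\le j,\qquad R<2\mu k<1-k .
\end{equation}
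Furthermore, \(\Hg(1+2\mu\xg)<1\).
\end{lemma}

\begin{proof}
Write \(\tau=\pi+\theta\), with \(0<\theta<\pi\). Equations \eqref{eq:dots} give
\[
u'=\frac{y}{Eu},\qquad R=2\mu e^{-\mu\tau}\sin\theta .
\]
Thus \(0<R<2\mu k\), and \(2\mu k<1-k\) because \(1/k>1+\pi\mu\). Also \(j=2e^{-\mu\tau}\sinh\mu\theta\ge R\). Next, by \eqref{eq:x0y0},
\[
\begin{aligned}
e^{\mu\tau}\sin\theta\,(Eu-ky)
&=\zeta\bigl[1-e^{\mu\theta}(\cos\theta-\mu\sin\theta)\bigr]
-k\zeta\bigl[1-e^{-\mu\theta}(\cos\theta+\mu\sin\theta)\bigr]\\
&=\int_0^\theta(e^{\mu s}-ke^{-\mu s})\sin s\,ds>0 .
\end{aligned}
\]
Hence \(u'\le1/k\) and \(\rho\le E/k=k-j\). Finally, Lemma~\ref{lem:flight} gives \(2\mu\Hg\xg=R(0)<1-k<1-\Hg\).
\end{proof}

In particular, \(E\) is increasing, \(u>y\), and \(u\) is an increasing bijection of \([0,\infty)\) onto \([\xg,\infty)\). Define
\[
m=u+Ey,\qquad h=\frac{y+Eu}{m},\qquad f=y+Eu-Hm=m\,(h-H).
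\]
Then \(m'>0\), and \eqref{eq:F} takes the two forms
\begin{equation}\label{eq:F2}
F(x,y)=\bigl(u,\;Hm-Ex\bigr)=\bigl(u,\;y-f+E\,(u-x)\bigr),
\end{equation}
where all functions are evaluated at \(y\). The second form is a recurrence of heavy-ball type \cite{Polyak} with restoring force \(f\). It shows that \((x,y)\) is fixed by \(F\) exactly when \(x=u(y)\) and \(h(y)=H\).

\section{Crossing orbits of simple period}\label{sec:cycles}

The number of fixed points is read off from a closed formula for \(h\).

\begin{lemma}\label{lem:eta}
One has \(h(y_0(t))=\eta(t)\) and \(\eta'(t)<0\) on \((\pi,\tg)\). The limits of \(\eta\) at \(\pi\) and \(\tg\) are \(\Hc\) and \(\Hg\), respectively.
\end{lemma}

\begin{proof}
Let \(D(t)=1-\cos t\cosh\mu t+\mu\sin t\sinh\mu t\). By \eqref{eq:x0y0},
\[
x_0-y_0-\beta=\frac{2\zeta\sinh\mu t}{|\sin t|},\qquad
e^{\mu t}y_0+e^{-\mu t}x_0=\frac{2\zeta D}{|\sin t|},\qquad
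x_0y_0+\zeta=\frac{2\zeta^2D}{\sin^2t}.
\]
In particular \(D>0\) on \((\pi,\tg]\). The definitions of \(\eta\) and \(h\) give
\[
\frac1\eta-1=\frac{(x_0-y_0)(x_0-y_0-\beta)}{x_0y_0+\zeta},\qquad
\frac1{h(y_0)}-1=\frac{(x_0-y_0)\,2\sinh\mu t}{e^{\mu t}y_0+e^{-\mu t}x_0}.
\]
Both expressions therefore equal
\begin{equation}\label{eq:closed}
\frac{2\sinh\mu t\,(\sinh\mu t-\mu\sin t)}{D(t)} .
\end{equation}
The two factors of the numerator are positive and have positive derivatives, whereas \(D'=(1+\mu^2)\sin t\cosh\mu t<0\). Hence \(\eta'<0\). At \(t=\pi\), the value of \eqref{eq:closed} is \(2\cosh\pi\mu-2\), which gives the limit \(\Hc\). The other limit is \(h(0)=E(0)=\Hg\).
\end{proof}

An asymmetric orbit of simple period would be a two-cycle of \(F\). The bound \(R<1-k\) rules this out.

\begin{lemma}\label{lem:two}
If \(p\) and \(F(p)\) lie in \(\{y>0\}\) and \(F^2(p)=p\), then \(F(p)=p\).
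\end{lemma}

\begin{proof}
The two points can be written as \((u(y_2),y_1)\) and \((u(y_1),y_2)\), with \(y_1\le y_2\). By \eqref{eq:F2},
\[
y_2+E(y_1)u(y_2)=Hm(y_1)\le Hm(y_2)=y_1+E(y_2)u(y_1).
\]
Since \(u\) and \(E\) are increasing,
\[
y_2-y_1\le u(y_1)\bigl(E(y_2)-E(y_1)\bigr)\le\int_{y_1}^{y_2}R\,dy\le(1-k)(y_2-y_1).
\]
Thus \(y_1=y_2\).
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of Theorem~\ref{thm:main}]
The statement about \(\eta\) is Lemma~\ref{lem:eta}, and \(p_0(t)\) is a crossing point because both of its coordinates are positive. A crossing periodic orbit of simple period crosses \(\Sigma\) upward at a point \(p=(x,y)\) with \(x,y>0\), and downward at \(S(F(p))\). The half-return map of \(Y\) is \(S\circ\Pi_X\circ S\), so \(F^2(p)=p\), and Lemma~\ref{lem:two} gives \(F(p)=p\). With \(t=\tau(y)\), this says that \(p=p_0(t)\) and \(H=\eta(t)\).

Conversely, if \(H=\eta(t)\), then \(p_0(t)\) is fixed by \(F\). Its flight lasts time \(t\) and ends at \(S(p_0(t))\). The flight and its image under \(S\) form a symmetric crossing orbit of simple period, with period \(2t\). Uniqueness follows from the injectivity of \(\eta\).
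\end{proof}

\begin{remark}
For \(H\notin\mathcal I_\mu\) there is no crossing periodic orbit with any number of crossings. Along such an orbit, \eqref{eq:F2} would give
\[
y_{n+1}-y_n=E(y_n)\bigl(u(y_n)-u(y_{n-1})\bigr)-f(y_n).
\]
If \(H\ge\Hc\), then \(f<0\), which is contradictory at the largest \(y_n\). If \(H\le\Hg\), then \(f>0\) for \(y>0\), which is contradictory at the smallest \(y_n\).
\end{remark}

\section{Stability}\label{sec:stability}

From now on \(H\in\mathcal I_\mu\), and \(p_*=(x_*,y_*)\) denotes the fixed point of \(F\). By Lemma~\ref{lem:eta}, \(h'>0\) on \((0,\infty)\). Hence \(f\) has the sign of \(y-y_*\) on \([0,\infty)\), and \(f'(y_*)>0\).

\begin{proof}[Proof of part \textup{(b)} of Theorem~\ref{thm:main}]
By \eqref{eq:F2}, with all functions evaluated at \(y_*\),
\[
N=\begin{pmatrix}0&u'\\-E&1+\rho-f'\end{pmatrix},\qquad
P(\lambda):=\det(\lambda I-N)=\lambda^2-(1+\rho-f')\lambda+\rho .
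\]
Here \(0<\rho<1\) and \(P(1)=f'>0\). Since \(f'=1+\rho+R-Hm'\) and \(R<1\), also
\[
P(-1)=1+\rho-R+Hm'>0 .
\]
A monic real quadratic with \(|P(0)|<1\) and \(P(\pm1)>0\) has both roots in the open unit disk (the Schur criterion \cite{Elaydi}). Both crossings of \(\gamma\) are transversal, and its Poincar\'e map near \(p_*\) is \(F^2\), with derivative \(N^2\). The multipliers are therefore as stated. In a suitable norm \(F^2\) is a contraction near \(p_*\), so \(\gamma\) is isolated and orbitally asymptotically stable.
\end{proof}

\section{Global convergence of crossing and sliding trajectories}\label{sec:global}

By symmetry, points of \(\Sigma\) may be replaced by their images under \(S\). With this understood, a flight starts at a point \(p\) with \(y\ge0\) and ends at its \emph{landing point} \(F(p)\), which lies in the half-plane \(x\ge\xg\). A landing with \(y\ge0\) is followed at once by another flight, and a landing with \(y<0\) lies in \(\Sigma^{\rm s}\). The aim is to find a function on this half-plane that does not increase from one landing to the next.

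\subsection{An energy for the flights}

Set
\[
\nu=\frac{1+k^3}{2},\qquad c=\nu H,\qquad b=y_*-cx_* .
\]
Since \(H<\Hc<1\), one has \(H/2<c<k(1+k)/2<k\). For \(y\ge0\), define
\[
a=y-cu-b,\qquad \phi=f-a,\qquad \omega=ca+E\phi,\qquad
\Phi=a^2-\phi^2=f\,(2a-f).
\]
All four functions vanish at \(y_*\). Moreover \(a'=1-cu'>0\) by \eqref{eq:bounds}, so that
\begin{equation}\label{eq:A}
A:=-a(0)=c\xg+b>0 .
\end{equation}
The choice of \(\nu\) is made for the following two inequalities.

\begin{lemma}\label{lem:key}
For all \(y\ge0\), one has \((2a-f)'>0\) and \(B:=\omega'+(c^2-E^2)u'>2ER\).
\end{lemma}

\begin{proof}
Using \(2c=H+Hk^3\), then \eqref{eq:bounds} and \(k^2-E=kj\), one finds
\[
(2a-f)'=1-\rho-R+H(E+E'y-k^3u')\ge(1-k-R)+(1-Hk)j>0 .
\]
Next, \(B=c-E\rho+(E\phi)'\), where \(E\phi=E^2u-HEu-HE^2y+E(cu+b)\). Since \(E'y=\rho R\), differentiation gives
\[
B=2ER+E'\,(cu+b)+H\bigl[\nu-(1-\nu)\rho-R-E^2-2E\rho R\bigr].
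\]
The second term is positive by \eqref{eq:A}. By \(\rho\le k-j\) and \(2\nu k=k+k^4\), the bracket is at least
\[
\bigl\{\nu(1-k)+(1-\nu)j-R\bigr\}+\bigl\{k^4-E^2-2E\rho R\bigr\}.
\]
The first group is positive because \(R<1-k\) and \(R\le j\). The second is nonnegative because \(k^4-E^2=(k^2+E)\,k\,j\ge2E\rho R\).
\end{proof}

The increasing functions \(h-H\) and \(2a-f\) both vanish at \(y_*\), and \(m\ge\xg\). Since \(\Phi=m(h-H)(2a-f)\), it follows that
\begin{equation}\label{eq:Phi}
\Phi\ge0,\qquad \inf\{\Phi(y):y\ge0,\ |y-y_*|\ge\varepsilon\}>0\quad\text{for every }\varepsilon>0 .
\end{equation}
Define \(W\) on \([\xg,\infty)\) by \(W(u(y))=2\int_0^y\omega u'\), and let
\[
V(x,y)=(y-cx-b)^2+W(x),\qquad x\ge\xg,\quad y\in\mathbb R .
\]

\begin{proposition}\label{prop:flight}
The function \(V\) is bounded below, and
\[
V(F(x,y))\le V(x,y)-\Phi(y)\qquad\text{for all }x\ge\xg,\ y\ge0 .
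\]
\end{proposition}

\begin{proof}
Fix \(x\ge\xg\) and put \(\delta=u(y)-x\). By \eqref{eq:F2},
\begin{equation}\label{eq:VF}
V(x,y)=(a+c\delta)^2+W(x),\qquad V(F(x,y))=(E\delta-\phi)^2+W(u).
\end{equation}
Hence
\[
G(y):=V(x,y)-V(F(x,y))-\Phi(y)=2\omega\delta+(c^2-E^2)\delta^2+W(x)-W(u).
\]
This function vanishes at \(y=u^{-1}(x)\), where \(\delta\) changes from negative to positive. Its derivative is
\[
G'=2\delta\,(B-EE'\delta).
\]
As \(\delta<u\), one has \(EE'\delta<ER<B\). Thus \(G'\) has the sign of \(\delta\), and \(G\ge0\).

For the lower bound, let \(y>y_*\). Where \(E\le c\), one has \(\omega=(c-E)a+Ef>0\). Where \(E\ge c\), one has \(\omega'\ge B>0\). Since \(E\) increases and \(\omega(y_*)=0\), this shows that \(\omega>0\) on \((y_*,\infty)\). The continuous function \(W\) therefore increases on \([x_*,\infty)\), so it is bounded below.
\end{proof}

\subsection{The energy across a sliding segment}

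The field \((x-y)Z^{\rm s}\) has the same oriented orbits in \(\Sigma^{\rm s}\) as \(Z^{\rm s}\). By \eqref{eq:yz} and \eqref{eq:x}, it is
\begin{equation}\label{eq:slide}
x'=Hx+y-2\mu x(x+y)-\kappa xy,\qquad
y'=x+Hy+2\mu y(x+y)+\kappa xy .
\end{equation}
A sliding orbit that leaves \(\Sigma^{\rm s}\) at \((\ell,0)\) or \((0,-\ell)\), with \(\ell>0\), is said to have \emph{exit amplitude} \(\ell\). The next landing point is then \(F(\ell,0)\).

\begin{lemma}\label{lem:slide}
Condition \eqref{eq:NS} is equivalent to \(\kappa\le0\). Under this condition, the orbit of \((x,-r)\in\Sigma^{\rm s}\) reaches the origin in finite time if \(r=x\). If \(r\neq x\), it exits in finite time with an amplitude \(\ell>0\) such that
\begin{equation}\label{eq:exit}
x-r(1+2\mu x)\le\ell\le x+r .
\end{equation}
\end{lemma}

\begin{proof}
In the variables \(s=x-y\) and \(d=x+y\), the sliding region is \(|d|<s\), and
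\[
s'=-(1-H)s-2\mu d^2+\tfrac\kappa2(s^2-d^2),\qquad d'=(1+H-2\mu s)\,d .
\]
If \(\kappa>0\), there is a zero at \(d=0\), \(s=2(1-H)/\kappa\). Let \(\kappa\le0\). In the original time, \(\dot s=s'/s\le-(1-H)\). So \eqref{eq:NS} holds, and every orbit leaves \(\Sigma^{\rm s}\) in finite time. The line \(d=0\) is invariant and leads to the origin. If \(d\ne0\), then \(s\) cannot tend to \(0\), because \(|d|<s\) and \(|d|\) increases whenever \(s\) is small. The orbit therefore exits with an amplitude \(\ell>0\). This amplitude is the final value of \(s\), which gives the upper bound.

For the lower bound, let \(g=x+y+2\mu xy\). By \eqref{eq:slide},
\[
g'=(1+H)g-2\mu(1-H)xy+4\mu y^2+2\mu\kappa xy(x-y)\ge(1+H)g
\]
in \(\Sigma^{\rm s}\). The left side of \eqref{eq:exit} is the initial value of \(g\), and only the case where it is positive needs proof. In that case \(g\) increases, so the exit point is \((\ell,0)\), where \(g=\ell\).
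\end{proof}

These two bounds extend Proposition~\ref{prop:flight} to negative \(y\), with loss \(\Phi(0)\).

\begin{proposition}\label{prop:slide}
Assume \eqref{eq:NS}. If \(x\ge\xg\), \(r>0\), and the orbit of \((x,-r)\) has exit amplitude \(\ell\), then
\[
V(F(\ell,0))\le V(x,-r)-\Phi(0).
\]
\end{proposition}

\begin{proof}
Let \(q=-\phi(0)\). Then \(A^2-q^2=\Phi(0)>0\) and \(A+q=-f(0)=(H-\Hg)\xg\), so
\[
|q|<A,\qquad 2q<H\xg .
\]
Write \(x=\xg+\xi\) and \(\ell=\xg+\xi_1\), so that \(\xi\ge0\). The second identity in \eqref{eq:VF} holds for every first coordinate and gives \(V(F(\ell,0))=(q-\Hg\xi_1)^2\). Also \(V(x,-r)=V(x,0)+r^2+2r(A+c\xi)\). Applying Proposition~\ref{prop:flight} at \((x,0)\) gives
\begin{equation}\label{eq:lower}
V(x,-r)\ge\Phi(0)+(q-\Hg\xi)^2+r^2+2r(A+c\xi).
\end{equation}
It is therefore enough to prove
\begin{equation}\label{eq:goal}
\Hg^2(\xi_1^2-\xi^2)+2q\Hg(\xi-\xi_1)\le r^2+2r(A+c\xi).
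\end{equation}

Suppose that \(\xi_1\ge\xi\). By \eqref{eq:exit}, \(\xi_1\le\xi+r\), so the left side is at most \(r^2+2r(A+\Hg^2\xi)\). This suffices, because \(\Hg<H\) and \(\Hg<k^2<\nu\) give \(\Hg^2<c\).

Suppose that \(\xi_1<\xi\). From \eqref{eq:exit}, \(\ell\ge x(1-2\mu r)-r\). The same bound holds with \(\xg\) in place of \(x\): this is clear if \(2\mu r\le1\), and otherwise the bound is negative. Since \(\Hg(1+2\mu\xg)<1\), the two bounds give
\[
\Hg(\xi-\xi_1)\le r(1+2\mu\Hg\xi),\qquad \Hg\xi_1\ge-r .
\]
The first term of \eqref{eq:goal} is then at most \(r^2\). The second is nonpositive if \(q\le0\). If \(q>0\), it is at most \(2r(q+2\mu\Hg q\,\xi)\), where \(q<A\) and \(2\mu\Hg q<\mu\Hg\xg H<H/2<c\). This proves \eqref{eq:goal}.
\end{proof}

Let \(\ell_X=\{y=0,\ z=\zeta\}\) and \(\ell_Y=S(\ell_X)\) be the stable lines of the two equilibria. A trajectory is said to \emph{converge to \(\gamma\)} if it is defined for all \(t\ge0\), has finitely many noncrossing contacts, and its distance to \(\gamma\) tends to zero. Its \(\omega\)-limit set is then \(\gamma\).

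\begin{theorem}\label{thm:global}
Let \(\mu>0\) and \(H\in\mathcal I_\mu\).
\begin{enumerate}
\item[(a)] For any \(\kappa\), if all iterates \(F^n(p)\), \(n\ge0\), lie in \(\{y\ge0\}\), then \(F^n(p)\to p_*\) and the corresponding trajectory converges to \(\gamma\). In particular, \(\gamma\) is the only crossing periodic orbit.
\item[(b)] Under \eqref{eq:NS}, every trajectory that starts outside \(\ell_X\cup\ell_Y\) either reaches the two-fold in finite time or converges to \(\gamma\).
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a trajectory with infinitely many landings \((x_n,y_n)\), and assume \eqref{eq:NS} if it slides. Put \(y_n^+=\max\{y_n,0\}\). Propositions~\ref{prop:flight} and~\ref{prop:slide} give
\begin{equation}\label{eq:decrease}
V(x_{n+1},y_{n+1})\le V(x_n,y_n)-\Phi(y_n^+).
\end{equation}
Since \(V\) is bounded below, \(\sum\Phi(y_n^+)<\infty\), and \eqref{eq:Phi} gives \(y_n\to y_*>0\). All late landings are thus crossing points, and \(x_{n+1}=u(y_n)\to x_*\). Each flight lasts longer than \(\pi\) and depends continuously on its starting point. Hence the trajectory converges to \(\gamma\). This proves (a).

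For (b), note that an \(X\)-orbit outside \(\ell_X\) has \(z-\zeta=Ce^{\mu t}\cos(t-t_0)\) with \(C\ne0\). A trajectory that starts in \(z>0\) therefore reaches \(\Sigma\), at a point with \(y\le0\), which is not in the escaping region. The case \(z<0\) is symmetric. By Lemmas~\ref{lem:flight} and~\ref{lem:slide}, the trajectory then either reaches the origin in finite time or has infinitely many landings.
\end{proof}

\subsection{The exceptional initial conditions}

It remains to measure the set \(\mathcal T\subset\mathbb R^3\) of points whose trajectories reach the two-fold in finite time.

\begin{proposition}\label{prop:null}
Let \(H\in\mathcal I_\mu\) and assume \eqref{eq:NS}. Then \(\mathcal T\) is covered by countably many analytic surfaces. It has Lebesgue measure zero and Hausdorff dimension two.
\end{proposition}

\begin{proof}
The first step is to show that the set \(K=\{\ell>0:(\ell,0,0)\in\mathcal T\}\) is countable. For \(\ell\in K\), the last landing is a point \((x,-x)\) with \(x=\xg+\xi\ge\xg\), by Lemma~\ref{lem:slide}. By \eqref{eq:lower} and \(|q|<A\),
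\[
V(x,-x)\ge A^2-2A\xi+x^2+2xA\ge(\xg+A)^2 .
\]
The first landing is \((\xg,y)\) with \(y=H\xg-\Hg\ell<\xg\), and its energy is \((y-A)^2\). Thus \eqref{eq:decrease} forces \(y\le-\xg\).

Let \(K_n\subset K\) consist of the amplitudes that lead to the origin after exactly \(n\) flights. Then \(K_1\) is a single point, given by \(y=-\xg\). If \(\ell\in K_{n+1}\), then \((\xg,y)\) lies on a sliding orbit with exit amplitude in \(K_n\), and there are two such orbits for each amplitude. On the line \(x=\xg\), the component \(x'\) of \eqref{eq:slide} is an affine function of \(y\), and it equals \(s'/2<0\) at \(y=-\xg\). The field is therefore transversal to this line except at one point at most, so each sliding orbit meets the line in a countable set. By induction every \(K_n\) is countable, and so is \(K\).

Let \(\Gamma\) be the union of \(L_X\), \(L_Y\), the line \(x+y=0\) in \(\Sigma\), and the sliding orbits with exit amplitude in \(K\). This is an \(S\)-invariant countable union of analytic curves. For a trajectory that starts in \(\mathcal T\setminus\Sigma\), the first point of noncrossing contact lies in \(\Gamma\). By \eqref{eq:F}, \(F\) is an analytic diffeomorphism of \(\{y>0\}\) onto \(\{x>\xg\}\). Hence the first point of the trajectory on \(\Sigma\) lies in the union of the sets \(F^{-n}(\Gamma)\), \(n\ge0\), and their images under \(S\). This is again a countable union of analytic curves.

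The field \(X\) is transversal to \(\Sigma\) away from \(L_X\), and is nowhere tangent to \(L_X\), since \(\dot y=1\) there. Its backward flow therefore sweeps these curves into countably many analytic surfaces. These surfaces, their images under \(S\), and \(\Sigma\) cover \(\mathcal T\). Finally, the short backward \(X\)-arcs from the points \((x,-x)\), \(x>0\), fill a surface contained in \(\mathcal T\), so the dimension is exactly two.
\end{proof}

\begin{theorem}\label{thm:ae}
Let \(\mu>0\) and \(H\in\mathcal I_\mu\), and assume \eqref{eq:NS}. Then the trajectory of Lebesgue-almost every point of \(\mathbb R^3\) converges to the orbitally asymptotically stable cycle \(\gamma\).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:global}(b), convergence holds outside \(\Sigma\cup\ell_X\cup\ell_Y\cup\mathcal T\). This set has measure zero by Proposition~\ref{prop:null}.
\end{proof}

\section{Concluding remarks}

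The classification of simple-period cycles depends only on the monotonicity of \eqref{eq:closed} and on the bounds \(\rho<1\) and \(R<1\). The global result needs, in addition, the remaining inequalities of Lemma~\ref{lem:bounds} and the exit bounds \eqref{eq:exit}. These combine into the single inequality \eqref{eq:decrease}, which holds for crossing, tangent and sliding landings throughout \(\mathcal I_\mu\). The supplementary results of \cite{Ferreira} on perturbations of the vector field, and on limits at the boundary of the parameter region, are not used and are not revisited here.

\end{document}
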